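\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[Multiple speed wave equations in exterior domains]
{A short proof of global existence for multiple speed quasilinear
wave equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Metcalfe-Nakamura-Sogge
\cite{MNS} that quasilinear wave systems with several speeds and a null
condition have global small solutions outside an obstacle. The obstacle may
trap rays, and the cubic terms may depend on the solution itself. The same
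proof covers Minkowski space.

Let $\K\subset\{|x|<1\}$ be a compact obstacle in $\R^3$ with smooth boundary,
not necessarily connected, and let $X$ be the closure of $\R^3\setminus\K$. The
problem is to find $u=(u^1,\dots,u^D)$ with
\begin{equation}\label{main}
\begin{cases}
\Box u=F(u,u',u''),\quad (t,x)\in[0,\infty)\times X,\\
u(t,\cdot)|_{\p\K}=0,\\
u(0,\cdot)=f,\quad \p_tu(0,\cdot)=g.
\end{cases}
\end{equation}
Here $u'=\p u$ is the space-time gradient, $\p_0=\p_t$, and
$(\Box u)^I=\Box_{c_I}u^I$ with $\Box_c=\p_t^2-c^2\Delta$. The speeds are
distinct, and we adjoin the speed zero to the list:
\[
0=c_0<c_1<\dots<c_D.
\]

The nonlinearity is that of \cite{MNS}. Summing over $1\le J,K\le D$ and
$0\le j,k,l\le3$,
\begin{equation}\label{F}
\begin{split}
F^I={}&\sum A^{I,jk}_{JK}\p_ju^J\p_ku^K
+\sum B^{IJ,jk}_{K,l}\p_lu^K\p_j\p_ku^J\\
&+\sum C^{IJ,jk}(u,u')\p_j\p_ku^J+P^I(u,u').
\end{split}
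\end{equation}
The $A$'s and $B$'s are real constants. The functions $C^{IJ,jk}$ and $P^I$ are
real and smooth, and near the origin they are $O(|u|^2+|u'|^2)$ and
$O(|u|^3+|u'|^3)$, respectively. We impose the symmetries
\begin{equation}\label{sym}
B^{IJ,jk}_{K,l}=B^{JI,jk}_{K,l}=B^{IJ,kj}_{K,l},\qquad
C^{IJ,jk}=C^{JI,jk}=C^{IJ,kj}.
\end{equation}
The null condition restricts only the interaction of $u^I$ with itself in its
own equation: for each $I$,
\begin{equation}\label{null}
\sum_{j,k}A^{I,jk}_{II}\xi_j\xi_k=\sum_{j,k,l}B^{II,jk}_{I,l}\xi_j\xi_k\xi_l=0
\quad\text{if }\ \xi_0^2=c_I^2(\xi_1^2+\xi_2^2+\xi_3^2).
\end{equation}

Of the obstacle we ask that local energy decay exponentially, with a loss of one
derivative. That is, there are $a,C>0$ such that smooth solutions of
$\Box_1v=0$, $v|_{\p\K}=0$, with Cauchy data supported in $\{|x|<4\}$ obey
\begin{equation}\label{LED}
\|v'(t,\cdot)\|_{L^2(X\cap\{|x|<4\})}\le
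Ce^{-at}\sum_{|\alpha|\le1}\|\p_x^\alpha v'(0,\cdot)\|_{L^2(X)}.
\end{equation}
For examples, see Morawetz-Ralston-Strauss \cite{MRS} in the nontrapping case
and Ikawa \cite{I1,I2} in the trapping case.

The equation determines each $\p_t^ju(0,\cdot)$ from small data $f,g$. The data
are compatible to infinite order if all of these functions vanish on $\p\K$.
The result to be proved is Theorem 1.1 of \cite{MNS}.

\begin{theorem}\label{thm1}
Let $\K$ satisfy \eqref{LED}, and let $F$ satisfy \eqref{F}--\eqref{null}. There
are $\e_0>0$ and an integer $N$ with the following property. If
$f,g\in C^\infty(X)$ are compatible to infinite order and
\begin{equation}\label{data}
\sum_{|\alpha|\le N}\|\langle x\rangle^{|\alpha|}\p_x^\alpha f\|_2
+\sum_{|\alpha|\le N-1}\|\langle x\rangle^{1+|\alpha|}\p_x^\alpha g\|_2
\le\e<\e_0,
\end{equation}
then \eqref{main} has a unique solution $u\in C^\infty([0,\infty)\times X)$.
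\end{theorem}

We also recover Theorem 1.2 of \cite{MNS}, found independently by Katayama
\cite{Ka}.

\begin{theorem}\label{thm2}
The same conclusion holds for $X=\R^3$, with no boundary or compatibility
conditions.
\end{theorem}

The null condition is due to Christodoulou \cite{C} and Klainerman \cite{K2}.
For several speeds, the predecessors of \cite{MNS} include Sideris-Tu \cite{ST}
and Kubota-Yokoyama \cite{KY} in Minkowski space, and \cite{MS1,MNS0} outside
obstacles. The proof in \cite{MNS} uses the scaling vector field, which does
not preserve the boundary condition, and it propagates ten families of
estimates. Shorter arguments were given by Metcalfe-Sogge \cite{MS2},
Lindblad-Nakamura-Sogge \cite{LNS}, and Facci-Metcalfe \cite{FM} in settings
where $F$ does not depend on $u$ itself. That dependence is a real difficulty:
if $u$ decays like $t^{-1}$, then a source $u^3$ returns exactly the rate
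$t^{-1}$, with nothing to spare.

The closest work, and the simplest earlier proof we know that allows such
terms, is that of Katayama-Kubo \cite{KK1}. They use only translations and
rotations, as we shall. They start from weighted $L^\infty$ estimates for free
waves and for their gradients, quoted from \cite{A,KY,KaY}, and transfer each of
these to the exterior domain. These are then combined with an estimate for the
derivative tangent to the light cone and with several rounds of energy
estimates. Their result, as stated in the arXiv version, concerns compactly
supported data, and the proof there is written out for semilinear systems.

Our simplification rests on two observations. The first is that the high order
energy may be allowed to grow like $t^2$. Since this exponent does not depend on
the number of derivatives, a single interpolation extends the assumed pointwise
bounds to eight more derivatives, at the price of a small power of $1+t+|x|$.
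This pays for every later loss of derivatives, including the one in
\eqref{LED}, and it also improves the bootstrap constant. The crude energy bound
never has to be refined, and no space-time $L^2$ estimates or weighted Sobolev
embeddings are applied to the solution.

The second is that no linear decay estimate for the gradient is needed. In the
whole region $|x|\ge1$ the gradient is found by integrating the equation for
$|x|u^I$ along radial light rays. An outgoing ray of speed $c_I$ crosses the
other light cones transversally, so the only quadratic terms that fail to be
integrable along it are those governed by \eqref{null}. What remains of the
linear decay theory is one bound for the undifferentiated solution, which we
prove from Kirchhoff's formula.

Apart from textbook facts, we use without proof only local existence
(Theorem \ref{local}). The cost is a large $N$, whose value is not part of the
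theorem: we take $N=4816$, while the proof in \cite{MNS} takes $322$. The decay
rates we obtain are also less sharp than those of \cite{KK1}.

Several ingredients are borrowed. Lemma \ref{free} is a weak form of estimates
of Asakura \cite{A} and Kubota-Yokoyama \cite{KY}, proved by the method of John
\cite{J}. Integration along incoming rays is the idea of Katayama-Kubo
\cite{KK2}, and integration along outgoing rays is familiar for a single speed
from Lindblad \cite{L} and Lindblad-Rodnianski \cite{LR}. The cutoff argument
near the obstacle is of the kind used by Shibata-Tsutsumi \cite{ShT}. That it
loses only translations, and so is harmless for $u^3$, was exploited in
\cite{MNS}. Estimating time derivatives first and then using elliptic
regularity is standard; see \cite{MS1}. Interpolation between a growing high
norm and a decaying low norm goes back at least to Nash-Moser arguments such as
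that of Klainerman \cite{K1}.

Sections 2 and 3 contain the linear estimates in Minkowski space and in the
exterior domain. Section 4 reduces the theorems to three assertions, which are
proved in Sections 5--7.

\section{Preliminary estimates in Minkowski space}

Write $r=|x|$, $\omega=x/r$, and $\Omega_{jk}=x_j\p_k-x_k\p_j$. Let $Z^\alpha$
denote a product of $|\alpha|$ of the fields $\p_0,\dots,\p_3,\Omega_{jk}$, all
of which commute with $\Box_c$. Put
\[
|v|_k=\sum_{|\alpha|\le k}|Z^\alpha v|,\qquad
|\p^{\le k}v|=\sum_{|\alpha|\le k}|\p^\alpha v|.
\]
These are comparable for bounded $r$, and
$|v'|_k\approx\sum_{|\alpha|\le k}|(Z^\alpha v)'|$. We shall use
\begin{equation}\label{polar}
\p_r=\omega\cdot\nabla,\qquad
\p_j=\omega_j\p_r+r^{-1}\sum_k\omega_k\Omega_{kj}\quad(1\le j\le3).
\end{equation}
Constants implicit in $\ls$ and $\approx$ may depend on $\K$, $F$, the speeds,
and the number of derivatives, but never on the length $T$ of the time interval.

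\subsection{Weights}
Set
\[
\tau=1+t+r,\qquad z_J=1+|c_Jt-r|\quad(0\le J\le D),\qquad
z=\min_{0\le J\le D}z_J.
\]
Thus $z\le z_0=1+r\le\tau$ and $z_J\ls\tau$. Fix $\delta=1/30$. The weights for
$u^I$, for $\p u^I$, and for $z_0\Box u$ will be, respectively,
\[
\Phi_I=\tau^{-1+\delta}z_I^{-\delta},\qquad
\Psi_I=z_0^{-1}z_I^{-3/4},\qquad
W=\tau^{-1}z^{-3/2}+\tau^{-3/2}z^{-1/2}.
\]
For $r\le4$, both $\Phi_I$ and $W$ are comparable to $(1+t)^{-1}$.

If $J\ge1$, then at each point $z_0\approx\tau$ or $z_J\approx\tau$. Checking
the two cases gives
\begin{equation}\label{w1}
\Psi_J\ls\frac{\tau^{-3/4}}{\min(z_0,z_J)},\qquad
z_0\Psi_J^2\ls\frac{\tau^{-1}}{\min(z_0,z_J)^{3/2}},\qquad
\min(\Phi_J,\Psi_J)\ls\tau^{-1}.
\end{equation}
Since also $z_0\Phi_J^3\le\tau^{-2}(\tau/z)^{3\delta}\le\tau^{-2}(\tau/z)^{1/2}$,
we have
\begin{equation}\label{w2}
z_0(\Psi_J^2+\Phi_J^3)\ls W.
\end{equation}

Let $c>0$. On the incoming ray $\{(s,\sigma-cs):0\le s\le\sigma/c\}$ we have
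$\tau\approx1+\sigma$ and $z_J=1+|(c_J+c)s-\sigma|$. The integrals of
$z_J^{-3/2}$ and $z_J^{-1/2}$ along it are therefore $O(1)$ and
$O((1+\sigma)^{1/2})$, and so
\begin{equation}\label{ray}
\int_0^{\sigma/c}W(s,\sigma-cs)\,ds\ls(1+\sigma)^{-1}.
\end{equation}

\subsection{A pointwise estimate}
For the rest of Sections 2 and 3, fix $I\ge1$ and write $c=c_I$.

\begin{lemma}\label{free}
Let $w\in C^\infty([0,T]\times\R^3)$. If $z_0|\Box_cw|\le W$, and if
$z_0|w|+z_0^2|w'|\le1$ at $t=0$, then $|w|\ls\Phi_I$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{free}]
By continuity we may assume $r,t>0$. The mean of a radial function $h(|y|)$
over the sphere $|y-x|=\rho$ is
$(2r\rho)^{-1}\int_{|r-\rho|}^{r+\rho}\lambda h(\lambda)\,d\lambda$. In
particular, the mean of $|w(0,\cdot)|$ over $|y-x|=ct$ is at most
$\min(1,1/r,1/(ct))\ls\tau^{-1}$. Kirchhoff's formula thus gives
\[
|w(t,x)|\ls\frac1\tau+\frac1r\int_{|r-ct|}^{r+ct}\frac{d\lambda}{1+\lambda}
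+\frac1r\int_0^t\int_{|r-c(t-s)|}^{r+c(t-s)}W(s,\lambda)\,d\lambda\,ds.
\]
In the double integral, $\sigma=\lambda+cs$ lies in $[\,|r-ct|,r+ct\,]$.
Integrating in $s$ for fixed $\sigma$ and using \eqref{ray}, we bound the third
term by the second. With $b=1+r+ct\approx\tau$, the second is at most
\[
\frac{z_I^{-\delta}}r\int_{z_I}^b\lambda^{\delta-1}\,d\lambda
=\frac{z_I^{-\delta}(b^\delta-z_I^\delta)}{\delta r}
\le\frac{z_I^{-\delta}b^{\delta-1}(b-z_I)}{\delta r}\ls\Phi_I,
\]
because $b-z_I\le2r$. Finally, $\tau^{-1}\ls\Phi_I$.
\end{proof}

\subsection{Null form estimates}
Write $\p_\pm=\p_t\pm c\p_r$. By a null form we mean
$Q(v,w)=\sum a^{jk}\p_jv\,\p_kw$ or $Q(v,w)=\sum b^{jkl}\p_lv\,\p_j\p_kw$, with
constant coefficients, whose polynomial $\sum a^{jk}\xi_j\xi_k$ or
$\sum b^{jkl}\xi_j\xi_k\xi_l$ vanishes on the cone in \eqref{null}. The
following estimate is well known; compare \cite{KK1,LNS}.

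\begin{lemma}\label{nullform}
If $Q$ is a null form, then for $r\ge1$
\[
r|Q(v,v)|_k\ls|v|_{k+2}\Bigl(|v|_{k+2}
+\sum_{|\alpha|\le k+1}|\p_+(rZ^\alpha v)|\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{nullform}]
The vector $\xi=(1,-\omega/c)$ lies on the cone. Put $\bar\p_j=\p_j-\xi_j\p_t$.
By \eqref{polar}, $r|\bar\p w|\ls|\p_+(rw)|+|w|_1$. Substitute
\[
\p_j=\xi_j\p_t+\bar\p_j,\qquad
\p_j\p_k=\xi_j\xi_k\p_t^2+\xi_j\bar\p_k\p_t+\bar\p_j\p_k
\]
into $Q(v,w)$. The terms with no $\bar\p$ cancel, and therefore
\[
|Q(v,w)|\ls|\bar\p v|\,|w|_2+|v|_1(|\bar\p w|+|\bar\p w'|).
\]
The null forms of each type make up a vector space that is invariant under
rotations. Hence $ZQ(v,w)-Q(Zv,w)-Q(v,Zw)$ is again a null form in $v,w$. So
$Z^\alpha Q(v,v)$ is a sum of null forms in $Z^\beta v$, $Z^{\beta'}v$ with
$|\beta|+|\beta'|\le|\alpha|$, and the lemma follows.
\end{proof}

\section{Preliminary estimates in the exterior domain}

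Let $S_T=[0,T]\times X$. In this section $v$ and $w$ are smooth on $S_T$ and
vanish for large $r$. Spatial norms are taken over $X$ or the indicated part of
it. Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
$[2,\infty)$. When no argument is shown, $\chi$ means $\chi(r)$.

\subsection{Energy estimates}
Let $(\Box_\gamma v)^I=\Box_{c_I}v^I+\sum\gamma^{IJ,jk}\p_j\p_kv^J$, where
$\gamma$ is uniformly small and symmetric in $I,J$ and in $j,k$. If
$v|_{\p\K}=0$, the multiplier $\p_tv$ produces no boundary term, and we have the
usual inequality
\begin{equation}\label{energy}
\|v'(t)\|_2\ls\|v'(0)\|_2+\int_0^t\bigl(\|\Box_\gamma v(s)\|_2
+\|\gamma'(s)\|_\infty\|v'(s)\|_2\bigr)\,ds.
\end{equation}
For such $v$, elliptic regularity gives
$\|\nabla v\|_{H^{k+1}}\ls\|\Delta v\|_{H^k}+\|\nabla v\|_2$. Apply this to
$\p_t^jv$, substitute $c^2\Delta=\p_t^2-\Box_c$, and induct on the number of
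spatial derivatives. The result is
\begin{equation}\label{elliptic}
\|\p^{\le n}v'(t)\|_2\ls\sum_{j\le n}\|\p_t^jv'(t)\|_2
+\|\p^{\le n-1}\Box_cv(t)\|_2.
\end{equation}
By local elliptic regularity on a decreasing sequence of balls, \eqref{elliptic}
also holds with the left norm taken over $r<3$ and the right norms over $r<4$.

The next lemma is the only place where \eqref{LED} is used.

\begin{lemma}\label{localdecay}
Suppose that $v$ vanishes on $\p\K$ and vanishes to infinite order at $t=0$.
Suppose also that $H=\Box_cv$ is supported in $r\le3$ and that
$|\p^{\le k+3}H|\le(1+t)^{-1}$. Then $|\p^{\le k+1}v|\ls(1+t)^{-1}$ for $r\le2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{localdecay}]
Let $h\in C^\infty(X)$ be supported in $r\le3$, and let $U(t)h$ be the finite
energy Dirichlet wave of speed $c$ with data $(0,h)$. Cutting off at a small
distance $\rho$ from $\p\K$, write $h=h_1+h_2$, where $h_1$ is smooth and
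vanishes near $\p\K$, and
\[
\|h_1\|_{H^1}\ls\rho^{-1/2}\|h\|_{C^1},\qquad \|h_2\|_2\ls\rho^{1/2}\|h\|_{C^1}.
\]
Use \eqref{LED} for $h_1$ and conservation of energy for $h_2$. Choosing
$\rho\approx e^{-act}$, we get
$\|(U(t)h)'\|_{L^2(r<4)}\ls e^{-act/2}\|h\|_{C^1}$. By Duhamel's formula,
\[
\|\p_t^jv'(t)\|_{L^2(r<4)}\ls\int_0^te^{-ac(t-s)/2}\frac{ds}{1+s}\ls\frac1{1+t},
\qquad j\le k+2.
\]
The local form of \eqref{elliptic} and Poincar\'e's inequality now give
$\|\p^{\le k+3}v(t)\|_{L^2(r<3)}\ls(1+t)^{-1}$. Sobolev's lemma finishes the
proof.
\end{proof}

\subsection{A pointwise estimate}
We now carry Lemma \ref{free} over to $X$. It is important that the last term
in \eqref{h1} contains no rotations.

\begin{proposition}\label{exterior}
Let $w|_{\p\K}=0$ and $G=\Box_cw$. Suppose that
\begin{align}
z_0\bigl(|G|_k+|\p^{\le k+4}G|\bigr)&\le W&&\text{on }S_T,\label{h1}\\
z_0|w|_{k+4}+z_0^2|w'|_{k+4}&\le1&&\text{for }t=0,\label{h2}\\
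|w|_{k+4}&\le1&&\text{for }ct\le1,\ r\le3.\label{h3}
\end{align}
Then $|w|_k\ls\Phi_I$ on $S_T$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{exterior}]
Let $w_0$ solve $\Box_cw_0=\chi G$ in $\R^3$ with the Cauchy data of $\chi w$.
At $t=0$ its derivatives of order at most $k+5$ agree with those of $w$ for
$r>2$, and by the equation they are bounded for $r\le2$. Lemma \ref{free}
therefore applies to $\p^\alpha w_0$ for $|\alpha|\le k+4$, and
\begin{equation}\label{w0}
|\p^{\le k+4}w_0|\ls(1+t)^{-1},\qquad r\le3.
\end{equation}
The function $w_1=w-\chi w_0$ vanishes on $\p\K$. Its data and its source
\[
\Box_cw_1=(1-\chi^2)G-[\Box_c,\chi]w_0
\]
are supported in $r\le2$, so $w_1=0$ for $r\ge2+ct$. By \eqref{h1}, \eqref{h3},
and \eqref{w0}, a fixed multiple of $v=\chi(1+ct)w_1$ satisfies the hypotheses
of Lemma \ref{localdecay}. For $ct\ge1$ we have $w=v+\chi w_0$, and for $ct\le1$
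we have \eqref{h3}. Hence
\begin{equation}\label{near}
|w|_{k+1}\ls(1+t)^{-1},\qquad r\le2.
\end{equation}
This is the desired bound for $r\le2$. For $|\alpha|\le k$, \eqref{h1} and
\eqref{near} show that
\[
z_0|\Box_c(\chi Z^\alpha w)|
=z_0\bigl|\chi Z^\alpha G+[\Box_c,\chi]Z^\alpha w\bigr|\ls W
\]
on all of $[0,T]\times\R^3$. Lemma \ref{free}, applied to $\chi Z^\alpha w$,
gives the bound for $r\ge2$.
\end{proof}

\subsection{An interpolation estimate}
The hypothesis at $t=0$ below serves only to make the constant uniform for
small $T$.

\begin{lemma}\label{interp}
Let $\mu$ be $\Phi_I$ or $\Psi_I$, let $0<\e\le\eta$, and let $k<l<m$. Suppose
that $|v|_k\le\eta\mu$ and $|v|_m\le\e\tau^3$ on $S_T$, and that
$|v|_{2m}\le\e\mu$ at $t=0$. Then on $S_T$
\[
|v|_l\ls\eta^{1-\theta}\e^\theta\tau^{5\theta}\mu,\qquad
\theta=\frac{l-k}{m-k}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{interp}]
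Extend $v$ to $-1\le t\le0$ by its Taylor polynomial of degree $m$ in $t$. The
extension is $C^m$, and $|v|_m\ls\e\mu(0,x)$ for $t\le0$. A given point
$(t,x)\in S_T$ lies in a cell
\[
[t-1,t]\times(X\cap\{r\le2\})\qquad\text{or}\qquad
[t-1,t]\times\{\rho\le r\le\rho+1\},\quad\rho\ge2.
\]
Cells of the first kind are translates of each other. Polar coordinates
identify those of the second kind with $[0,1]^2\times S^2$. By \eqref{polar},
the supremum of $|v|_j$ over a cell is comparable to the $C^j$ norm of $v$ on
the corresponding fixed model, uniformly in $t$ and $\rho$.

The weights change by a bounded factor on the part of a cell where time is
nonnegative, and $\mu\gtrsim\tau^{-2}$. Thus $\|v\|_{C^k}\ls\eta\mu$ and
$\|v\|_{C^m}\ls\e\tau^5\mu$, with $\mu$ and $\tau$ evaluated at $(t,x)$. Now use
the classical inequality
$\|v\|_{C^l}\ls\|v\|_{C^k}^{1-\theta}\|v\|_{C^m}^\theta$ on the two models.
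\end{proof}

\section{The continuity argument}

We take
\[
M=1204,\qquad N=4M,\qquad \theta=\frac8{M-4}=\frac\delta5.
\]
Moving the terms with second derivatives to the left, we write the equation as
\begin{equation}\label{quasi}
(\Box_\gamma u)^I=\sum A^{I,jk}_{JK}\p_ju^J\p_ku^K+P^I,\qquad
\gamma^{IJ,jk}=-\sum B^{IJ,jk}_{K,l}\p_lu^K-C^{IJ,jk}.
\end{equation}
We rely on the standard local theory in the following form.

\begin{theorem}\label{local}
Assume \eqref{F} and \eqref{sym}. There is an $\eta_0>0$ with the following
property. Let $f,g\in C^\infty(X)$ have bounded support, be compatible to
infinite order, and satisfy $\|f\|_{H^7}+\|g\|_{H^6}\le\eta_0$. Then
\eqref{main} has a smooth solution on $S_T$ for some $T>0$. If $T<\infty$, a
smooth solution on $[0,T)\times X$ with $|\p^{\le2}u|\le\eta_0$ extends
smoothly beyond time $T$.
\end{theorem}

See Keel-Smith-Sogge \cite[Theorem 9.4 and Lemma 9.6]{KSS}, and also
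\cite{ShT}; for $X=\R^3$, see \cite[Theorem 6.4.11]{H}. The results in
\cite{KSS,H} are written for a single speed. As noted in \cite{MNS}, their
proofs use only energy estimates and apply to any system satisfying
\eqref{sym}.

We first dispose of uniqueness. Let $u,\tilde u$ be smooth solutions, with $u$
and $u'$ small, whose data agree on the base of a cone
$\{|x-x_0|\le2c_D(t_0-t)\}\cap S_T$. On this compact set, $w=u-\tilde u$
satisfies $|\Box_\gamma w|\le C(|w|+|w'|)$, where $\gamma=\gamma(u,u')$ and $C$
depends on both solutions. There is no energy flux through $\p\K$, and the flux
through the side of the cone has the favorable sign since $\gamma$ is small.
Adding $|w|^2$ to the energy density and using Gronwall's inequality, we find
that $w=0$ in the cone. So a small solution is unique among all smooth
solutions. By comparison with the zero solution, a solution whose data have
bounded support vanishes for large $r$ on each $S_T$.

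It therefore suffices to construct global solutions of size $O(\e)$ for data of
bounded support, with constants independent of the support. Indeed, for
$R\ge2$ the data $(1-\chi(r/R))(f,g)$ are compatible and satisfy \eqref{data}
with $C\e$ in place of $\e$. The solutions belonging to $R$ and to $R'>R$ agree
where $r+2c_Dt\le R$, so together they define a global smooth solution with
data $(f,g)$. From now on the data have bounded support.

Next we claim that
\begin{equation}\label{initial}
z_0|u|_{N-3}+z_0^2|u'|_{N-3}\ls\e\qquad\text{at }t=0.
\end{equation}
By \eqref{data} and Sobolev's lemma on rescaled dyadic shells, we have
$|Z^\alpha f|\ls\e z_0^{-3/2}$ and
$|Z^\alpha\nabla f|+|Z^\alpha g|\ls\e z_0^{-5/2}$ for products of at most $N-3$
spatial fields. Since $\gamma$ is small at $t=0$, the equation expresses
$\p_t^2u$ as a smooth function of $(u,u',\nabla u')$ that is
$O(|u'|+|\nabla u'|+|u|^3)$. Induction on the number of time derivatives now
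gives \eqref{initial}.

The bootstrap assumption is that, on $S_T$ and for each $I$,
\begin{equation}\label{boot}
|u^I|_M\le\eta\Phi_I,\qquad|\p u^I|_M\le\eta\Psi_I,\qquad\text{where }
\eta=A_0\e.
\end{equation}
Here $A_0\ge1$ is a large constant. Put
$\kappa=\eta^{1-\theta}\e^\theta=A_0^{-\theta}\eta$, so that
$\e\le\kappa\le\eta$. We shall show that if $\eta$ is small, then \eqref{boot}
implies the following on $S_T$, with constants independent of $A_0$, $\e$, $T$,
and the support of the data:
\begin{enumerate}
\item[$(i.)$] $|u|_{2M-4}+|u'|_{2M-4}\ls\e\tau^3$;
\item[$(ii.)$] $|\p u^I|_{M+5}\ls\kappa\Psi_I$;
\item[$(iii.)$] $|u^I|_M\ls(\e+\eta^2)\Phi_I$.
\end{enumerate}

Granting this, choose $A_0$ large and then $\e_0$ small. By \eqref{initial},
the bounds \eqref{boot} hold at $t=0$ with $\eta/2$ in place of $\eta$. By
$(ii.)$ and $(iii.)$, they hold on $S_T$ with $\eta/2$ whenever they hold there
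with $\eta$. The best constant in \eqref{boot} is continuous in $T$, because $u$
is smooth and vanishes for large $r$. Hence \eqref{boot} persists for as long as
the solution exists, and by Theorem \ref{local} the solution is global.

\section{Proof of $(i.)$}

The null condition plays no role in this step. By \eqref{boot}, the quantity
$|\p u^I|_{M-1}$ is $O(\eta\min(\Phi_I,\Psi_I))$. So \eqref{w1} gives
\begin{equation}\label{coeff}
|u'|_{M-1}+|u|_M^2\ls\frac\eta{1+t},\qquad|\gamma|+|\gamma'|\ls\frac\eta{1+t}.
\end{equation}
Let $n=2M-2$, and set
\[
E(t)=\|\p^{\le n}u'(t)\|_2,\qquad E_Z(t)=\bigl\||u'(t)|_n\bigr\|_2.
\]
Both are $O(\e)$ at $t=0$, by \eqref{initial}.

\subsection{The commuted equations}
We claim that
\begin{equation}\label{source}
\sum_{|\alpha|\le n}\|\Box_\gamma\p^\alpha u\|_2+\|\p^{\le n-1}\Box u\|_2
\ls\frac{\eta E}{1+t},\qquad
\sum_{|\alpha|\le n}\|\Box_\gamma Z^\alpha u\|_2\ls\frac{\eta E_Z}{1+t}.
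\end{equation}
Apply $Z^\alpha$ to \eqref{quasi}. By Leibniz' rule and Taylor's formula,
$\Box_\gamma Z^\alpha u$ is a sum, with bounded coefficients, of products of two
factors $Z^\beta u'$ and products of three or more factors $Z^\beta(u,u')$. In
each product the orders $|\beta|$ are at most $n$ and add up to at most
$n+1=2M-1$. At most one of them exceeds $M-1$, so by \eqref{coeff}
\[
|\Box_\gamma Z^\alpha u|\ls\frac\eta{1+t}|u'|_n+|u|_M^2|u|_n.
\]
In the same way,
\[
|\Box_\gamma\p^\alpha u|+|\p^{\le n-1}\Box u|
\ls\frac\eta{1+t}|\p^{\le n}u'|+|u|_M^2|u|.
\]

It remains to treat the last term in each line. If $v$ vanishes for large $r$,
the Schwarz inequality gives
$r|v(r\omega)|^2\le\int_r^\infty|\nabla v(\lambda\omega)|^2\lambda^2\,d\lambda$
for $r\ge1$. Since $4\delta<1$, it follows that
\[
\|\Phi_I^2v\|_{L^2(r>1)}^2\le\|\nabla v\|_2^2\int_0^\infty
\tau^{-3+4\delta}z_I^{-4\delta}\,dr\ls(1+t)^{-2}\|\nabla v\|_2^2.
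\]
We use this with $v=Z^\beta u$, $|\beta|\le n$. For $v=u$ the restriction $r>1$
can be dropped, by extending $u$ by zero into $\K$. Since
$|u|_n\ls|u|+|u'|_n$ for $r\le1$, this proves \eqref{source}.

\subsection{Growth of the energy}
The functions $\p_t^ju$ vanish on $\p\K$. By \eqref{elliptic}, \eqref{energy},
\eqref{coeff}, and \eqref{source},
\[
E(t)\ls\e+\eta\int_0^t\frac{E(s)}{1+s}\,ds+\eta E(t).
\]
For small $\eta$ we absorb the last term, and Gronwall's inequality gives
$E(t)\ls\e(1+t)^{C\eta}\le\e(1+t)^{1/2}$.

The functions $\chi Z^\alpha u$, $|\alpha|\le n$, also vanish on $\p\K$. The
coefficients of $Z$ are bounded for $r\le2$, and there Poincar\'e's inequality
controls $u$ itself. Therefore
\[
E_Z\approx E+\sum_{|\alpha|\le n}\|(\chi Z^\alpha u)'\|_2,\qquad
\|[\Box_\gamma,\chi]Z^\alpha u\|_2\ls E.
\]
Another application of \eqref{energy} and \eqref{source} gives
\[
E_Z(t)\ls\e(1+t)^{3/2}+\eta\int_0^t\frac{E_Z(s)}{1+s}\,ds,
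\]
and so $E_Z(t)\ls\e(1+t)^2$ for small $\eta$. By Sobolev's lemma,
$|u'|_{n-2}\ls\e(1+t)^2$. Integrating in $t$ and using \eqref{initial}, we get
$|u|_{n-2}\ls\e(1+t)^3$. This proves $(i.)$.

\section{Proof of $(ii.)$}

\subsection{Preliminaries}
Apply Lemma \ref{interp} to $u^I$ and to $\p u^I$, with
$(k,l,m)=(M,M+8,2M-4)$. Up to fixed constants, its hypotheses are \eqref{boot},
$(i.)$, and \eqref{initial}. Since $5\theta=\delta$, we obtain
\begin{equation}\label{lossy}
|u^I|_{M+8}\ls\kappa\tau^\delta\Phi_I\le\kappa\tau^{-1+2\delta},\qquad
|\p u^I|_{M+8}\ls\kappa\tau^\delta\Psi_I.
\end{equation}
In particular these quantities are bounded. Let $F_2$ be the quadratic part of
$F$. For $k\le M+6$, Leibniz' rule and Taylor's formula give
\begin{equation}\label{product}
|F-F_2|_k\ls(|u|_k+|u'|_{k+1})^3,\qquad|F|_k\ls|u'|_{k+1}^2+|u|_k^3.
\end{equation}
If only translations are applied, every differentiated factor $u$ is a
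derivative of $u'$. Hence
\begin{equation}\label{product2}
|\p^{\le k}F|\ls|u'|_{k+1}^2+|u|^3.
\end{equation}

Fix $I$, put $c=c_I$ and $\p_\pm=\p_t\pm c\p_r$, and let $v=Z^\alpha u^I$. In
polar coordinates the equation for $v$ reads
\[
\p_+\p_-(rv)=rZ^\alpha F^I+\frac{c^2}r\sum_{j<k}\Omega_{jk}^2v.
\]
Thus, by \eqref{lossy}, for $r\ge1$ and $|\alpha|\le M+6$,
\begin{equation}\label{transport}
|\p_+\p_-(rv)|\ls r|Z^\alpha F^I|+\kappa z_0^{-1}\tau^{-1+2\delta}.
\end{equation}

\subsection{Incoming rays}
By \eqref{product}, \eqref{lossy}, and \eqref{w2}, we have
$r|F|_{M+6}\ls\kappa\tau^{3\delta}W$. Given $(t,r)$ with $r\ge1$, integrate
\eqref{transport} along the ray $(s,r+c(t-s))$, $0\le s\le t$, keeping $\omega$
fixed. This ray stays in $r\ge1$, and along it $\tau$ changes by a bounded
factor. The integral of $W$ is $O(\tau^{-1})$ by \eqref{ray}, and that of
$z_0^{-1}$ is $O(\log\tau)$. At $s=0$ we have $|\p_+(rv)|\ls\e\tau^{-1}$ by
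\eqref{initial}. Consequently
\begin{equation}\label{good}
|\p_+(rv)|\ls\kappa\tau^{-1+3\delta},\qquad r\ge1,\quad|\alpha|\le M+6.
\end{equation}

\subsection{Outgoing rays}
Now let $|\alpha|\le M+5$ and $r\ge1$, and put
\[
\tilde z=\min\{z_J:0\le J\le D,\ J\ne I\}\le z_0\le\tau.
\]
There are four kinds of contributions to $r|Z^\alpha F^I|$.
\begin{enumerate}
\item[(a)] The quadratic terms in $u^I$ alone are null forms. By Lemma
\ref{nullform}, \eqref{lossy}, and \eqref{good}, they contribute
$O(\kappa^2\tau^{-2+5\delta})$.
\item[(b)] A quadratic term in $u^J,u^K$ with $J\ne I$ and $K\ne I$ contributes,
by \eqref{lossy} and \eqref{w1}, at most a constant times
\[
\kappa^2\tau^{2\delta}z_0(\Psi_J^2+\Psi_K^2)
\ls\kappa^2\tau^{-1+2\delta}\tilde z^{-1}.
\]
\item[(c)] A quadratic term in $u^I,u^J$ with $J\ne I$ likewise contributes at
most a constant times
\[
\kappa^2\tau^{2\delta}z_0\Psi_I\Psi_J
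\ls\kappa^2\tau^{-3/4+2\delta}z_I^{-3/4}\tilde z^{-1}.
\]
\item[(d)] By \eqref{product} and \eqref{lossy}, the remainder $F-F_2$
contributes $O(\kappa^3\tau^{-2+6\delta})$.
\end{enumerate}
Since $6\delta=1/5$, inserting these bounds in \eqref{transport} gives
\begin{equation}\label{outgoing}
|\p_+\p_-(rv)|\ls\kappa\tilde z^{-1}
\bigl(\tau^{-4/5}+\tau^{-3/4+2\delta}z_I^{-3/4}\bigr)
\ls\kappa z_I^{-3/4}\tilde z^{-21/20}.
\end{equation}

Follow the ray $(s,r-c(t-s))$ backward from $s=t$ until it meets $r=1$ or the
initial surface. Along it $z_I$ is constant. For $J\ne I$, including $J=0$, we
have $z_J=1+|(c_J-c)s+ct-r|$ with $c_J\ne c$. So the integral of
$\tilde z^{-21/20}$ along the ray is $O(1)$. At the endpoint,
$|\p_-(rv)|\ls\kappa z_I^{-3/4}$. This follows from the first bound in
\eqref{lossy} if the endpoint lies on $r=1$, and from \eqref{initial} if it lies
on the initial surface. Integrating \eqref{outgoing}, we conclude that
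$|\p_-(rv)|\ls\kappa z_I^{-3/4}$ throughout $r\ge1$.

Together with \eqref{polar}, \eqref{good}, and \eqref{lossy}, this gives
\[
r|v'|\ls|\p_+(rv)|+|\p_-(rv)|+|v|_1\ls\kappa z_I^{-3/4},
\]
which is $(ii.)$ for $r\ge1$. For $r\le1$ we have $\Psi_I\approx\tau^{-3/4}$,
and $(ii.)$ is contained in the first bound of \eqref{lossy}.

\section{Proof of $(iii.)$}

Use \eqref{product} with $k=M$ and \eqref{product2} with $k=M+4$. By $(ii.)$,
\eqref{boot}, and \eqref{w2},
\[
z_0\bigl(|F|_M+|\p^{\le M+4}F|\bigr)
\ls z_0\bigl(|u'|_{M+5}^2+|u|_M^3\bigr)\ls\eta^2W.
\]
No factor $\tau^\delta$ appears, because the cubic term involves only
derivatives controlled by \eqref{boot}. Thus, for a suitable fixed $C$, the
function $w=u^I/(C(\e+\eta^2))$ satisfies \eqref{h1} with $k=M$. It satisfies
\eqref{h2} by \eqref{initial}, and \eqref{h3} by $(i.)$. Proposition
\ref{exterior} gives $(iii.)$, and Theorem \ref{thm1} is proved.

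If $X=\R^3$, Proposition \ref{exterior} follows at once from Lemma \ref{free}
applied to $Z^\alpha w$. In Section 5, Hardy's inequality takes the place of
Poincar\'e's. Nothing else changes, and so Theorem \ref{thm2} follows as well.
\qed

\end{document}
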